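\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{marginnote,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand{\aside}[1]{\marginnote{\scriptsize{#1}}[0cm]}
\newcommand\Emph[1]{\emph{#1}\aside{#1}}

\begin{document}

\title{Circular Flows from an Extremal Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cranston and Li proved that a planar graph has a circular $5/2$-flow if it is
$10$-edge-connected, and a circular $7/3$-flow if it is $16$-edge-connected.
Jafari recently showed, without planarity, that edge-connectivity $4p+2$ forces
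a circular $(2+\frac1p)$-flow, and Naserasr reproved this using weighted
spanning trees and electrical currents. Here we give a simpler proof of
Jafari's bound, and thus of both planar theorems. We place the vertices at the
corners of a simplex that maximizes one explicit ratio, choose a shortest vector
in a translate of a lattice, and take one derivative. The proof needs no tree
packing, no random spanning trees, no electrical identities, and no passage to a
limit. It quotes nothing beyond Hadamard's determinant inequality.
\end{abstract}

\section{Introduction}
\subsection{Circular Flows and Edge-Connectivity}

Fix integers $a$ and $b$ with $a\ge 2b>0$. An integer flow on a graph is a
\Emph{circular $a/b$-flow} if its absolute value on each edge lies between $b$
and $a-b$. The following problem is the planar form of a question of
Jaeger~\cite{Jaeger}.

\begin{conjecture}[Planar Circular Flow Conjecture]
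If $G$ is planar and $2k$-edge-connected, then $G$ has a circular
$(2+\frac2k)$-flow.
\end{conjecture}

For even $k$, Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} obtained such a
flow in all $3k$-edge-connected graphs. Han, Li, Wu, and Zhang~\cite{HLWZ}
showed that, for even $k\ge6$, edge-connectivity $2k$ is not enough once
planarity is dropped. Cranston and Li~\cite{CL} lowered the bound $3k$ for planar
graphs when $k=4$ and $k=6$. Their two main theorems are as follows.

\begin{theorem}[\cite{CL}]\label{thm:52}
If $G$ is planar and $10$-edge-connected, then $G$ has a circular $5/2$-flow.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{thm:73}
If $G$ is planar and $16$-edge-connected, then $G$ has a circular $7/3$-flow.
\end{theorem}

The proofs in~\cite{CL} use reducible configurations and discharging. The dual
coloring statements were proved by Dvo\v{r}\'ak and Postle~\cite{DP} and by
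Postle and Smith-Roberge~\cite{PS}, and Theorem~\ref{thm:52} was later
strengthened in~\cite{CLSWW}. In 2026, Jafari found a common generalization.

\begin{theorem}[Jafari~\cite{Jafari}]\label{thm:flow}
Let $p$ be a positive integer. If $G$ is $(4p+2)$-edge-connected, then $G$ has a
circular $(2p+1)/p$-flow.
\end{theorem}

The case $p=2$ contains Theorem~\ref{thm:52}. The case $p=3$ contains
Theorem~\ref{thm:73}, with $14$ in place of $16$. Our contribution is a simpler
proof of Theorem~\ref{thm:flow}; the statements in this paper are not new.

Jafari obtains his theorem from an approximation lemma based on the
lattice-coset method of Alon, Buci\'c, and Davies~\cite{ABD}, combined with
fractional tree packing and a rank formula for the cycle space. The simplest
earlier proof that we know is that of Naserasr~\cite[Section~3]{Naserasr}, which
builds a real flow in five steps.
\begin{enumerate}
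\item[(1)] The fractional Nash-Williams--Tutte Theorem gives a random spanning
tree that uses each edge with small probability.
\item[(2)] A convex minimization gives edge weights whose weighted random tree
exceeds these probabilities by at most $\eta$.
\item[(3)] Kirchhoff's identities, proved by counting two-component forests,
convert the probabilities into currents and energies.
\item[(4)] An edge assignment of least energy is chosen, subject to congruences
at the vertices.
\item[(5)] A convergent subsequence is taken as $\eta\to0$.
\end{enumerate}

From these papers we keep the idea behind step~(4): take a shortest vector in a
lattice coset, for a well-chosen Euclidean norm. (A similar extremal choice
appears in Bang's plank theorem~\cite{Bang}.) What changes is how the norm is
found and used. We choose it directly, by maximizing a determinant divided by a
product of lengths, a normalization that goes back to Barthe~\cite{Barthe} and
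Forster~\cite{Forster}. We then observe that translating a vertex set along the
shortest vector multiplies the determinant by exactly the factor needed to read
off the cut condition for that set. As a result, the packing theorem in~(1) gives
way to a count in one minimum spanning tree, and a single derivative replaces
the weights, probabilities, currents, and limit in~(2), (3), and~(5).

\subsection{Flows and Orientations with Prescribed Excess}

All graphs are finite and loopless, and parallel edges are allowed. Let
$G=(V,E)$. For $X\subseteq V$, let $[X,X^c]$ be the set of edges with exactly one
end in $X$, and let $d(X)$ be its size.\aside{$d(X)$, $y(X)$} For a function $y$
on $V$, let $y(X)=\sum_{v\in X}y(v)$.

The \Emph{excess} of a vertex $v$ in an orientation $D$ is
$\partial_D(v)=d_D^+(v)-d_D^-(v)$. So $\partial_D(X)$ counts the edges leaving
$X$ minus those entering $X$, and $|\partial_D(X)|\le d(X)$. Let $q$ be an odd
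positive integer. We call $D$ a \emph{modulo $q$-orientation} if $q$ divides
every excess. We call $G$ \emph{strongly $\Z_q$-connected} if, for each
$\beta:V\to\Z$ with $\beta(V)\equiv0\pmod q$, some orientation $D$ has
$\partial_D\equiv\beta\pmod q$.

We need two classical facts, and include their short proofs.

\begin{lemma}[Hakimi~\cite{Hakimi}]\label{lem:hakimi}
Let $y:V\to\Z$ satisfy $y(V)=0$ and $y(v)\equiv d(v)\pmod2$ for all $v$. If
$y(X)\le d(X)$ for all $X\subseteq V$, then $G$ has an orientation $D$ with
$\partial_D=y$.
\end{lemma}

\begin{proof}
Choose $D$ to minimize $\sum_v|\partial_D(v)-y(v)|$; each term is even. If
$\partial_D\ne y$, then some $u$ has $\partial_D(u)<y(u)$. Let $X$ consist of $u$
and all vertices with a directed path to $u$. No edge enters $X$, so
$\partial_D(X)=d(X)\ge y(X)$. Hence some $v\in X$ has $\partial_D(v)>y(v)$.
Reversing a directed path from $v$ to $u$ lowers the sum by $4$, a contradiction.
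\end{proof}

\begin{lemma}[Jaeger~\cite{Jaeger}]\label{lem:jaeger}
If $G$ has a modulo $(2p+1)$-orientation, then $G$ has a circular
$(2p+1)/p$-flow.
\end{lemma}

\begin{proof}
Let $q=2p+1$, and let $D$ be a modulo $q$-orientation. Since $q$ is odd,
Lemma~\ref{lem:hakimi} applies to $\partial_D/q$, and gives an orientation $D'$
with $q\,\partial_{D'}=\partial_D$. Along each edge of $D'$, send $(q-1)/2=p$
units if $D$ and $D'$ agree on it, and $(q+1)/2=p+1$ units otherwise. The net
flow out of each vertex $v$ is $(q\,\partial_{D'}(v)-\partial_D(v))/2=0$.
\end{proof}

\noindent
{\bf Outline of the Proof.} By these lemmas, it is enough to find a function $y$
that has prescribed residues and satisfies $y(X)\le d(X)$ for all $X$. We give
each vertex $v$ a position $x(v)$ in Euclidean space, so that the simplex they
span has large volume relative to the lengths of the edges of $G$. Next we choose
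$y$ to make $w=\sum_v y(v)x(v)$ as short as possible. When $X$ slides in the
direction $w$, the volume grows at a relative rate of $y(X)$, while each of the
$d(X)$ edges leaving $X$ stretches at a bounded relative rate. The positions were
optimal, so these effects cancel, and this bounds $y(X)$.

\section{Circular $(2p+1)/p$-flows: Proof of Theorem~\ref{thm:flow}}
\subsection{Modulo $q$-Orientations and Their Consequences}

We prove the following more flexible statement, which is also contained in
Jafari's work~\cite{Jafari}. Its proof occupies Sections~\ref{sec:placement}
and~\ref{sec:slide}.

\begin{theorem}\label{thm:main}
Let $q$ be an odd positive integer. Suppose that, for each partition of $V$ into
$t\ge2$ nonempty parts, more than $q(t-1)$ edges of $G$ join different parts.
Then $G$ is strongly $\Z_q$-connected.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:52}, \ref{thm:73}, and~\ref{thm:flow},
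assuming Theorem~\ref{thm:main}]
Let $q=2p+1$, and let $G$ be $2q$-edge-connected. In a partition into $t\ge2$
parts, at least $2q$ edges leave each part, so at least $qt$ edges join different
parts. Thus $G$ is strongly $\Z_q$-connected. Taking $\beta=0$ gives a modulo
$q$-orientation, and Lemma~\ref{lem:jaeger} gives the flow. For
Theorems~\ref{thm:52} and~\ref{thm:73}, take $p=2$ and $p=3$.
\end{proof}

The rest of this subsection is not needed for the main theorems. Cranston and Li
also prove that $11$- and $17$-edge-connected planar graphs are, respectively,
strongly $\Z_5$- and $\Z_7$-connected, and they apply the first fact to
antisymmetric flows. Both facts are included in the argument just given.
Finally, they extend their main theorems to planar graphs of odd
edge-connectivity $11$ and $17$. These extensions are included in the next
result, due to Naserasr~\cite{Naserasr}, which we derive by the reduction
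in~\cite{CL}. (We neither use nor reprove the auxiliary Theorems~2.2 and~3.3
of~\cite{CL}, on partition weights.)

\begin{theorem}\label{thm:odd}
Let $q$ be an odd positive integer. If each edge cut of odd size in $G$ has at
least $2q+1$ edges, then $G$ has a modulo $q$-orientation.
\end{theorem}

\begin{proof}
Take a counterexample with $|V|+|E|$ minimum; it has no isolated vertex. We use
this case of Zhang's Splitting Lemma~\cite{Zhang}: if $v$ has positive even
degree, then some two edges $uv$ and $vu'$ can be replaced by one edge $uu'$
(discarded if it is a loop) so that all odd cuts still have at least $2q+1$
edges. A modulo $q$-orientation of the new graph would give one of $G$, by
directing $uvu'$ as a path. So all degrees are odd, and hence at least $2q+1$.

Let $W$ be a minimal nonempty vertex set with $d(W)\le2q$; possibly $W=V$. Note
that $|W|\ge2$. If $W$ is partitioned into $t\ge2$ parts, then each part $P$ has
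$d(P)\ge 2q+1$. So at least $((2q+1)t-2q)/2>q(t-1)$ edges join different parts,
and $G[W]$ is strongly $\Z_q$-connected by Theorem~\ref{thm:main}. By minimality,
the graph formed by contracting $G[W]$ has a modulo $q$-orientation. This orients
all edges outside $G[W]$, and the resulting excesses on $W$ sum to $0$ modulo
$q$. Now orient $G[W]$ to cancel them.
\end{proof}

\subsection{Properties of an Optimal Placement}\label{sec:placement}

{\bf Let $G$ and $q$ satisfy the hypothesis of Theorem~\ref{thm:main}, and fix
$\beta:V\to\Z$ with $\beta(V)\equiv0\pmod q$.} Note that $G$ is connected. Write
$V=\{v_0,v_1,\dots,v_n\}$. The case $n=0$ is trivial, so assume $n\ge1$.

\begin{definition}
A \Emph{placement} is a map $x:V\to\R^n$ with $x(v_0)=0$. Let $\det x$ be the
determinant of the matrix with columns $x(v_1),\dots,x(v_n)$. For each edge
$e=uv$, let $\ell(e)=1+\|x(u)-x(v)\|^2$, and let
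\[
\Phi(x)=\frac{(\det x)^{2q}}{\prod_{e\in E}\ell(e)}.
\]
\end{definition}

The partition hypothesis is used only in our first claim.

\begin{claim}\label{cl:max}
The function $\Phi$ attains a positive maximum.
\end{claim}

\begin{proof}
Fix a placement $x$, and let $\ell_1\ge\ell_2\ge\dots\ge\ell_{|E|}\ge1$ be the
values of $\ell$ on the edges. We show that $\Phi(x)\le1/\ell_1$. This suffices.
Indeed, $G$ is connected and $x(v_0)=0$, so $\ell_1\to\infty$ as $x\to\infty$;
and $\Phi$ is continuous, and positive whenever $\det x\ne0$.

Let $T$ be a spanning tree of minimum total $\ell$-weight, with edges
$e_1,\dots,e_n$, where $\ell(e_1)\ge\dots\ge\ell(e_n)$. Root $T$ at $v_0$.
Working from the leaves inward, subtract from each column $x(v)$ the position of
the parent of $v$. This preserves the determinant, and turns the columns into the
edge vectors of $T$. By Hadamard's inequality, the absolute value of a
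determinant is at most the product of the lengths of its columns. So
\[
(\det x)^2\le \ell(e_1)\cdots\ell(e_n).
\]

Deleting $e_1,\dots,e_j$ splits $T$ into $j+1$ components, so at least $qj+1$
edges of $G$ join different components. Each such edge $e$ can replace some
$e_i$ with $i\le j$ in $T$, so $\ell(e)\ge\ell(e_i)\ge\ell(e_j)$. Thus
$\ell_{qj+1}\ge\ell(e_j)$ for $1\le j\le n$. Grouping $\ell_2,\dots,\ell_{qn+1}$
into $n$ consecutive blocks of size $q$ gives
\[
\prod_{e\in E}\ell(e)\ \ge\ \ell_1\prod_{j=1}^n\ell_{qj+1}^{\,q}
\ \ge\ \ell_1\prod_{j=1}^n\ell(e_j)^q\ \ge\ \ell_1(\det x)^{2q}.\qedhere
\]
\end{proof}

{\bf Fix a placement $x$ that maximizes $\Phi$.} Call $y:V\to\Z$ a
\Emph{candidate} if $y(V)=0$ and each vertex $v$ satisfies
\[
y(v)\equiv\beta(v)\pmod q\qquad\text{and}\qquad y(v)\equiv d(v)\pmod 2.
\]
Candidates exist. Since $q$ is odd, we can solve both congruences at
$v_1,\dots,v_n$. The value at $v_0$ forced by $y(V)=0$ then solves them too,
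because $q$ divides $\beta(V)$ and the degree sum is even.

{\bf Choose a candidate $y$ for which the vector $w=\sum_{v\in V}y(v)x(v)$ is
shortest.} This is possible because $\det x\ne0$, so all such vectors lie in the
lattice with basis $x(v_1),\dots,x(v_n)$.

\begin{claim}\label{cl:short}
If $u,v\in V$ and $a=x(u)-x(v)$, then $|\langle a,w\rangle|\le q\|a\|^2$.
\end{claim}

\begin{proof}
Adding $\pm2q$ to $y(u)$ and $\mp2q$ to $y(v)$ gives another candidate, whose
vector is $w\pm2qa$. Hence
$0\le\|w\pm2qa\|^2-\|w\|^2=4q\,(q\|a\|^2\pm\langle a,w\rangle)$ for both signs.
\end{proof}

\subsection{The final step: Sliding}\label{sec:slide}

We show that $|y(X)|\le d(X)$ for every $X\subseteq V$. Lemma~\ref{lem:hakimi}
then gives an orientation with excess $y\equiv\beta\pmod q$, which proves
Theorem~\ref{thm:main}.

Since $y(X^c)=-y(X)$ and $d(X^c)=d(X)$, we may assume $v_0\notin X$. For real
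$s$, form a placement $x_s$ from $x$ by adding $sw$ to the position of each
vertex in $X$. Expand $\det x_s$ by linearity in its columns. Each term with $w$
in two or more columns is zero. The term with $w$ only in the column of $v$ is
$s\,y(v)\det x$, because $w=\sum_{i=1}^n y(v_i)x(v_i)$. Therefore
\[
\det x_s=\bigl(1+s\,y(X)\bigr)\det x .
\]

The only edges that change length are those in $[X,X^c]$. For such an edge
$e=uv$, with $u\in X$, let $a_e=x(u)-x(v)$. For $s$ near $0$, we have
\[
\log\Phi(x_s)=\text{constant}+2q\log\bigl(1+s\,y(X)\bigr)
-\sum_{e\in[X,X^c]}\log\bigl(1+\|a_e+sw\|^2\bigr).
\]
This function is largest at $s=0$, so its derivative there is zero. That is,
\[
q\,y(X)=\sum_{e\in[X,X^c]}\frac{\langle a_e,w\rangle}{1+\|a_e\|^2}.
\]
By Claim~\ref{cl:short}, each of the $d(X)$ terms on the right has absolute value
at most $q$. Hence $|y(X)|\le d(X)$, as required.\qed

\begin{remark}
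The same proof gives Jafari's theorem that $q$ edge-disjoint spanning trees force
strong $\Z_q$-connectivity. Raise the denominator of $\Phi$ to the power
$1+\varepsilon$, where $0<\varepsilon<1/|E|$. Hadamard's inequality, applied to
each of the $q$ trees, gives $\Phi(x)\le\prod_e\ell(e)^{-\varepsilon}$, which
proves Claim~\ref{cl:max}. Sliding now gives
$|y(X)|\le(1+\varepsilon)d(X)<d(X)+1$, and this is enough because $y(X)$ is an
integer.
\end{remark}

\end{document}
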